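\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Nd}{Nd}
\newcommand{\Funu}{\Fun^{\mathrm{u}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
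\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Cosymmetric objects and span-valued field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marx and Mehta proved that a paracyclic structure and a $\Gamma$-structure on a $2$-Segal set assemble into a unique cosymmetric structure. We extend this to an equivalence of $\infty$-categories, valid for simplicial objects in any $\infty$-category and with the $2$-Segal condition weakened to unitality. We deduce that $2$-Segal cosymmetric objects classify $E_\infty$ Frobenius algebras in spans, and hence span-valued field theories on graph cobordisms. We also classify coherent field theories on surfaces with values in spans of sets: they correspond to the constant cosymmetric sets.
\end{abstract}

\maketitle

\section{Introduction}

In an ordinary symmetric monoidal category, an oriented $2$-dimensional topological quantum field theory (TQFT) amounts to a commutative Frobenius object. Spans form a higher category, so a Frobenius object in spans should carry coherence data. One would like a description of this data that is small enough to work with.

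For associative algebras, such a description is due to Stern \cite{Stern}. Algebras in the $\infty$-category $\Span(\C)$ are the $2$-Segal simplicial objects of \cite{DK,GKT1}, and Calabi--Yau algebras are the $2$-Segal cyclic objects. See \cite{Godicke} for morphisms and \cite{Walde} for an operadic counterpart. For spans of sets, Contreras, Mehta, and Stern \cite{CMS} matched Frobenius structures with paracyclic structures, and commutative structures with $\Gamma$-structures. Marx and Mehta \cite[Theorem 4.1]{MM} then proved that these two structures on a $2$-Segal set always extend to a unique cosymmetric structure, that is, to a functor on nonempty finite sets. Their proof verifies the relations in a presentation of that category, which does not suffice for homotopy coherent diagrams. Higher-categorical results are anticipated in \cite{CMS}, and lax $E_n$-algebras in spans are announced in \cite{GHS}, but we know of no treatment of the commutative Frobenius case beyond sets.

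Our main result, Theorem \ref{thm:main}, strengthens the theorem of Marx and Mehta in three ways. Sets are replaced by an arbitrary $\infty$-category. The conclusion is an equivalence of $\infty$-categories, so it covers morphisms and all higher homotopies. Finally, the $2$-Segal condition is replaced by unitality, which is strictly weaker even for sets. We show that unitality cannot be omitted. We also show that, already for groupoids, the statement becomes false if paracyclic objects are replaced by cyclic ones.

The proof shows that a paracyclic structure and a cosymmetric structure are each determined, coherently, by a single map $E\to X_1$, which is subject to the same condition in both cases. This map is the extra degeneracy. Its role as a counit comes from \cite{CMS}, and the relevant pullback property comes from \cite[Section 4]{MM}. A parallel principle for cyclic $\infty$-operads is due to Barkan and Steinebrunner; see \cite[Section 4]{Steinebrunner}.

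As an application, $2$-Segal cosymmetric objects classify commutative Frobenius algebras in $\Span(\C)$ for every $\infty$-category $\C$ with finite limits (Corollary \ref{cor:frob}). By a theorem of Barkan and Steinebrunner, they therefore classify field theories on \emph{graph} cobordisms.

Surfaces behave differently. In \cite[Section 6.1]{MM}, a passage from $2$-Segal cosymmetric sets to pseudofunctors on the surface cobordism category is sketched, conditionally on a coherence theorem. We classify all symmetric monoidal pseudofunctors from the bicategory of surfaces to spans of sets (Theorem \ref{thm:surfaces}), and find that only the constant cosymmetric sets occur. Thus graphs are the correct domain for the general correspondence.

\section{Structured simplicial objects}

We follow \cite{HTT,HA} for $\infty$-categories. We write $\C^\simeq$ for the maximal subgroupoid of $\C$ and $\Ar(\C)$ for its $\infty$-category of arrows.

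\subsection{Finite sets and periodic sets}

Let $\Phi$ be the category of nonempty finite sets and $\Phi_*$ the category of finite pointed sets. Functors out of them are called \emph{cosymmetric objects} and \emph{$\Gamma$-objects}, respectively. The set $[n]=\{0,\dots,n\}$ is pointed at $0$, and $I_+$ denotes $I$ with a basepoint adjoined.

A \emph{periodic set} is a linearly ordered set isomorphic to $\Z$, equipped with a translation $s\mapsto s+p$, where $p\geq1$. A map of periodic sets is weakly order-preserving and commutes with the translations. We write $\Per$ for this category and $\Per_*$ for its pointed version. In these categories, $[n]$ denotes $\Z$ with translation by $n+1$ and basepoint $0$.

The objects $[n]$ of $\Per$ span the paracyclic category $\Lambda_\infty$, and $\Delta\subset\Lambda_\infty$ consists of the maps $g$ with $g(-1)<0\leq g(0)$. Passing to the left adjoint
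\[ g^\vee(k)=\min\{l : g(l)\geq k\} \]
gives the standard self-duality of $\Lambda_\infty$, and $g$ lies in $\Delta$ exactly when $g^\vee(0)=0$. Hence $\Lambda_\infty^\op\simeq\Per$ and $\Delta^\op\simeq\Per_*$. We accordingly regard paracyclic and simplicial objects as covariant functors on $\Per$ and $\Per_*$. There is a commutative square
\begin{equation}\label{eqn:square}
\begin{tikzcd}
\Delta^\op\simeq\Per_* \arrow[r]\arrow[d] & \Per\simeq\Lambda_\infty^\op \arrow[d]\\
\Phi_* \arrow[r] & \Phi
\end{tikzcd}
\end{equation}
whose horizontal functors forget the basepoint and whose vertical functors divide by the translation. In this description $s_i:[n]\to[n+1]$ omits $i+1$, and $d_i:[n+1]\to[n]$ identifies $i$ with $i+1$, so these are the functors of \cite[Section 2]{MM}. The right-hand functor factors through $\Lambda^\op$, where $\Lambda$ is the cyclic category.

From now on, $\B$ denotes either $\Per$ or $\Phi$, and $\B_*$ denotes its pointed version.

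\subsection{Gaps}

A \emph{gap} of a periodic set is a pair of consecutive elements, which are said to be \emph{adjacent} to it. We give each nonempty finite set a single formal gap, adjacent to all of its elements. If $g$ is a gap of $S\in\B$, let $S_g\in\B_*$ be obtained by inserting a new basepoint at $g$. In the periodic case we also insert a point at every translate of $g$.

Let $\B_0$ be the category of pairs $(S,g)$, in which a morphism $(S,g)\to(T,h)$ is a map $f:S\to T$ that extends to a pointed map $S_g\to T_h$. For $\Phi$ this is no condition. For $\Per$ it says that $f$ carries each side of $g$ into the corresponding side of $h$. The extension is unique, so we have a functor
\[ \ell:\B_0\to\B_*,\qquad (S,g)\mapsto S_g. \]
The category $\B_0$ has a terminal object $t$, namely $[0]$ with the gap following $0$, and $\ell(t)\cong[1]$. If $S\cong[n]$, then $S_g\cong[n+1]$, and the morphism $(S,g)\to t$ induces the \emph{long edge} map $Y_{n+1}\to Y_1$ for any $Y:\B_*\to\C$.

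For $X:\B\to\C$, the inclusion $[0]\to\ell(t)$ induces the \emph{extra degeneracy} $\varepsilon_X:X_0\to X_1$.

\section{\texorpdfstring{Unital and $2$-Segal objects}{Unital and 2-Segal objects}}

\subsection{The two conditions}

\begin{definition}
A simplicial object $Y$ is \emph{unital} if, for all $0\leq i\leq n$, the square
\begin{equation}\label{eqn:unital}
\begin{tikzcd}
Y_n \arrow[r,"s_i"]\arrow[d,"\{i\}"'] & Y_{n+1}\arrow[d,"{\{i,i+1\}}"]\\
Y_0\arrow[r,"s_0"] & Y_1
\end{tikzcd}
\end{equation}
is a pullback. The vertical maps take the indicated vertex and edge.
\end{definition}

This condition is from \cite{DK}, and it is called stiffness in \cite{GKT2}.

A map in $\Delta$ is \emph{active} if it preserves endpoints, and \emph{inert} if it is the inclusion of a subinterval. A simplicial object is \emph{$2$-Segal} if it takes pushouts of active maps along inert maps to pullbacks. By \cite[Section 3]{GKT1} and \cite{FGKW}, this agrees with the definition in \cite{MM}. Since \eqref{eqn:unital} comes from such a pushout, $2$-Segal objects are unital. When $\C$ has finite products, \cite[Proposition 6.9]{GKT1} says that $Y$ is $2$-Segal if and only if the square
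\begin{equation}\label{eqn:segal}
\begin{tikzcd}
Y_{n_1+\dots+n_k}\arrow[r]\arrow[d] & Y_k\arrow[d]\\
Y_{n_1}\times\dots\times Y_{n_k}\arrow[r] & Y_1\times\dots\times Y_1
\end{tikzcd}
\end{equation}
is a pullback for all $k,n_1,\dots,n_k\geq0$. Here the horizontal maps are active and the vertical maps have inert components. These results are stated for spaces, and they pass to $\C$ by the Yoneda lemma.

A functor on one of the categories in \eqref{eqn:square} is called unital, or $2$-Segal, if its underlying simplicial object is. We write $\Funu$ for the full subcategory of unital functors.

\begin{example}\label{ex:notsegal}
Let $X(S)$ be the set of functions $S\to\mathbb{N}$ with sum $4$ and at most three nonzero values. Summing over fibres makes $X$ a cosymmetric set. It is unital, because the image of $s_i$ consists of the tuples with $x_{i+1}=0$. It is not $2$-Segal: the $2$-simplices $(2,1,1)$ and $(1,2,1)$ satisfy $d_1(2,1,1)=d_2(1,2,1)$, but the only tuple having them as $d_3$ and $d_1$ is $(1,1,1,1)$.
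\end{example}

\subsection{Nondegenerate counits}

Suppose that $\C$ has pullbacks. Given a simplicial object $Y$ and a map $\varepsilon:E\to Y_1$, put
\[ V_n=Y_{n+1}\times_{Y_1}E, \]
where $Y_{n+1}\to Y_1$ is the long edge map.

\begin{definition}
The map $\varepsilon$ is \emph{nondegenerate} if, for every $n\geq0$, the two maps $V_n\to Y_n$ induced by $d_0$ and $d_{n+1}$ are equivalences.
\end{definition}

\begin{lemma}\label{lemma:one}
If $Y$ is $2$-Segal, it suffices to check this for $n=1$.
\end{lemma}

\begin{proof}
For $n\geq0$, the active map $[2]\to[n+1]$ with values $0,1,n+1$ gives a pullback
\[
\begin{tikzcd}
Y_{n+1}\arrow[r]\arrow[d,"d_0"'] & Y_2\arrow[d,"d_0"]\\
Y_n\arrow[r] & Y_1.
\end{tikzcd}
\]
The top map preserves long edges, so $d_0:V_n\to Y_n$ is a base change of $d_0:V_1\to Y_1$. For $d_{n+1}$, use the values $0,n,n+1$.
\end{proof}

\section{Main result}

\begin{thm}\label{thm:main}
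For every $\infty$-category $\C$, restriction along \eqref{eqn:square} is an equivalence of $\infty$-categories
\[
\Funu(\Phi,\C)\xrightarrow{\ \simeq\ }
\Funu(\Lambda_\infty^\op,\C)\times_{\Funu(\Delta^\op,\C)}\Funu(\Phi_*,\C).
\]
It restricts to an equivalence between the full subcategories of $2$-Segal objects.
\end{thm}

For $\C=\Set$ this contains \cite[Theorem 4.1]{MM}. Indeed, suppose that a paracyclic set and a $\Gamma$-set have the same underlying unital simplicial set. Essential surjectivity gives a cosymmetric set with compatible isomorphisms to both, and transport of structure makes these isomorphisms identities. Full faithfulness gives uniqueness. The paracyclic set is cyclic because $\Per\to\Phi$ factors through $\Lambda^\op$.

Together with Section \ref{sec:frob}, the proof also gives the following extension of \cite[Corollary 4.2]{MM}.

\begin{cor}\label{cor:frob}
Let $\C$ be an $\infty$-category with finite limits. The space of commutative Frobenius algebras in $\Span(\C)$ is equivalent to the space of $2$-Segal cosymmetric objects in $\C$.
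\end{cor}

\subsection{Proof of the theorem}

The first step describes all functors out of $\B$, with no unitality assumption.

Define a category $\D$ whose objects are pairs $(S,x)$, where $S\in\B$ and $x$ is an element or a gap of $S$. For an element $x$, write $S_x$ for $S$ pointed at $x$. A morphism $(S,x)\to(T,y)$ is a map $f:S\to T$ in $\B$ such that:
\begin{itemize}
\item if $x$ is an element, then $y=f(x)$;
\item if $x$ is a gap, then $f$ extends to a pointed map $S_x\to T_y$.
\end{itemize}
Let $p:\D\to\B$ be the forgetful functor. Its fibre $\D_T$ over $T$ is the poset with one arrow from each gap to each adjacent element.

\begin{lemma}\label{lemma:localization}
For any $\C$, the functor $p^*:\Fun(\B,\C)\to\Fun(\D,\C)$ is fully faithful. Its essential image consists of the functors that invert every arrow in every fibre $\D_T$.
\end{lemma}

\begin{proof}
The nerve of $\D_T$ is a subdivided line when $\B=\Per$, and a star when $\B=\Phi$. In both cases it is contractible.

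We claim that $\D_T\to\D\times_\B\B_{/T}$ is cofinal. Since $p$ is faithful, \cite[Theorem 4.1.3.1]{HTT} reduces this to the following statement: for every $(S,x)\in\D$ and $f:S\to T$, the poset
\[ \{y\in\D_T : f\text{ is a morphism }(S,x)\to(T,y)\} \]
has contractible nerve. If $x$ is an element, this poset is $\{f(x)\}$. If $x$ is the gap of a finite set, it is all of $\D_T$. If $x=(s,s')$ is a gap of a periodic set, it is the closed segment of the line from $f(s)$ to $f(s')$. This proves the claim.

Let $G:\D\to\C$ invert the arrows in the fibres. Then $G|_{\D_T}$ is a diagram of equivalences on a weakly contractible category, so it has a colimit, and each $G(T,y)$ maps to that colimit by an equivalence. By the claim, the pointwise left Kan extension $p_!G$ exists, and the unit $G\to p^*p_!G$ is an equivalence. Every $p^*X$ inverts the arrows in the fibres. Since $p$ is surjective on objects, $p^*$ is conservative, so the triangle identity shows that the counit $p_!p^*X\to X$ is also an equivalence.
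\end{proof}

The full subcategories of $\D$ on gaps and on elements are $\B_0$ and $\B_*$. There are no morphisms from the latter to the former, and for an element $y$ we have
\[ \Hom_\D((S,g),(T,y))=\Hom_{\B_*}(S_g,T_y). \]
So $\D$ is the cocartesian fibration over the walking arrow classified by $\ell$. It is therefore equivalent to the mapping cylinder of $\ell$ \cite[Section 3.2.2]{HTT}, and $\Fun(\D,\C)$ is the $\infty$-category of triples
\[ Y:\B_*\to\C,\qquad V:\B_0\to\C,\qquad \varphi:V\to Y\ell. \]
The triple of $p^*X$ consists of the two restrictions of $X$ and the maps $X(S)\to X(S_g)$. For a general triple, an arrow $(T,g)\to(T,y)$ in a fibre is sent to
\begin{equation}\label{eqn:merge}
V(T,g)\xrightarrow{\ \varphi\ }Y(T_g)\longrightarrow Y(T_y),
\end{equation}
where the second map merges the new basepoint with $y$. Lemma \ref{lemma:localization} thus identifies $\Fun(\B,\C)$ with the triples for which all maps \eqref{eqn:merge} are equivalences.

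Call a triple \emph{cartesian} if the naturality square of $\varphi$ for each morphism $(S,g)\to t$ is a pullback.

\begin{lemma}\label{lemma:cartesian}
A functor $X:\B\to\C$ is unital if and only if its triple is cartesian.
\end{lemma}

\begin{proof}
Take $S=[n]\in\Per$ and $g=(i,i+1)$, with $0\leq i\leq n$. After forgetting basepoints, the inclusions $S\to S_g$ and $[0]\to\ell(t)$ are $s_i:[n]\to[n+1]$ and $s_0:[0]\to[1]$. The map $(S,g)\to t$ sends $i-n,\dots,i$ to $0$, so it is the map that induces the vertex $\{i\}$. Its extension $[n+1]\to[1]$ sends $i+1$ to $1$ and $i-n,\dots,i$ to $0$, so it induces the edge $\{i,i+1\}$. Hence the naturality square is \eqref{eqn:unital}. Every object of $\Per_0$ is isomorphic to one of these pairs $(S,g)$. Dividing by translations gives the same conclusion for $\Phi$.
\end{proof}

When $\C$ has pullbacks, let
\[ \Nd(\B_*,\C)\subset\Fun(\B_*,\C)\times_\C\Ar(\C) \]
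be the full subcategory of pairs $(Y,\varepsilon:E\to Y_1)$ such that $\varepsilon$ is nondegenerate for the underlying simplicial object of $Y$.

\begin{prop}\label{prop:counit}
If $\C$ has pullbacks, then $X\mapsto(X|_{\B_*},\varepsilon_X)$ is an equivalence
\[ \Funu(\B,\C)\xrightarrow{\ \simeq\ }\Nd(\B_*,\C). \]
\end{prop}

\begin{proof}
Consider the functor $(Y,V,\varphi)\mapsto(Y,\varphi_t)$ from all triples to all pairs. Since $t$ is terminal, evaluation at $t$ is left adjoint to the constant diagram functor. So our functor has a right adjoint, which sends $(Y,\varepsilon)$ to the triple with
\[ V(S,g)=Y(S_g)\times_{Y_1}E. \]
The counit is an equivalence, and the unit is an equivalence exactly on the cartesian triples. Thus cartesian triples are equivalent to pairs.

By Lemmas \ref{lemma:localization} and \ref{lemma:cartesian}, it remains to decide when the maps \eqref{eqn:merge} are equivalences for this $V$. If $T\cong[n]$, then $V(T,g)\simeq V_n$. For $\Per$, the two elements adjacent to $g$ give the maps induced by $d_0$ and $d_{n+1}$. For $\Phi$, every map \eqref{eqn:merge} can be identified with either of these two by choosing a suitable ordering of $T$. In both cases the condition is that $\varepsilon$ be nondegenerate.
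\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\C$ has pullbacks. The functor $\Per\to\Phi$ respects the inclusion $[0]\to\ell(t)$, so we have a commutative diagram
\[
\begin{tikzcd}
\Funu(\Phi,\C)\arrow[r,"\simeq"]\arrow[d] & \Nd(\Phi_*,\C)\arrow[r]\arrow[d] & \Fun(\Phi_*,\C)\arrow[d]\\
\Funu(\Per,\C)\arrow[r,"\simeq"] & \Nd(\Per_*,\C)\arrow[r] & \Fun(\Per_*,\C).
\end{tikzcd}
\]
The marked arrows are equivalences by Proposition \ref{prop:counit}. The right square is a pullback, because both the datum $\varepsilon$ and its nondegeneracy depend only on the underlying simplicial object. So the outer rectangle is a pullback. Unitality and the $2$-Segal condition also depend only on that simplicial object, and both assertions follow.

For general $\C$, apply this to presheaves on $\C$, in a larger universe if necessary. The Yoneda embedding is fully faithful, and it preserves and reflects pullbacks. On each side, the $\infty$-category for $\C$ is the full subcategory on which all the objects $X_n$ are representable. The equivalence therefore restricts.
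\end{proof}

\begin{remark}
Lemma \ref{lemma:cartesian} gives $X(S)\simeq X(S_+)\times_{X_1}X_0$ for every unital cosymmetric object. In particular, every unital cosymmetric set with $X_0$ a point arises from a $\Gamma$-set by the construction of \cite[Section 5]{MM}: adjoin a basepoint, then take the component over one element.
\end{remark}

\subsection{Sharpness}

\begin{example}[Unitality cannot be omitted]
Let $Y(I_+)$ be the set of functions on subsets of $I$ of the form
\[ \phi(A)=\sum_{i\in A}a_i+\sum_{\{i,j\}\subseteq A,\ i\neq j}b_{\{i,j\}},\qquad a_i,\ b_{\{i,j\}}\in\Q. \]
The rule $(f_*\phi)(A)=\phi(f^{-1}A)$ makes $Y$ a $\Gamma$-set. The values $x_{ij}=\phi(\{i+1,\dots,j\})$, for $0\leq i<j\leq n$, can be prescribed arbitrarily and determine $\phi\in Y_n$. With $x_{ii}=0$, a map $g$ in $\Delta$ acts by
\begin{equation}\label{eqn:action}
(g^*x)_{ij}=x_{g(i),g(j)}.
\end{equation}
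Each such array extends uniquely to all integers $i\leq j\leq i+n+1$, subject to $x_{ii}=0$ and $x_{j,i+n+1}=2x_{ij}$. Formula \eqref{eqn:action}, now for $g$ in $\Lambda_\infty$, defines a paracyclic structure on the same simplicial set. The map $i\mapsto i+1$ acts on $Y_1=\Q$ by multiplication by $2$. So this structure is not cyclic, and it has no cosymmetric extension.
\end{example}

\begin{example}[$\Lambda_\infty$ cannot be replaced by $\Lambda$]
The classifying space of $\Lambda$ is $BS^1$ \cite{Connes}. The translation action of $S^1$ on the groupoid $B\Z\simeq S^1$ therefore defines a cyclic groupoid, all of whose structure maps are equivalences. Its underlying simplicial groupoid is constant, hence $2$-Segal, and extends to a constant $\Gamma$-object.

Suppose that this cyclic object and this $\Gamma$-object had a common cosymmetric extension. Every map in $\Phi$ is pointed for some choice of basepoints, so the extension would invert all maps. Since $\Phi$ has a terminal object, the extension would be constant, and the circle action would be trivial. This is false, since its homotopy quotient is a point.
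\end{example}

\section{Frobenius algebras in spans}\label{sec:frob}

In this section $\C$ has finite limits, and $\Span(\C)$ is the $\infty$-category of spans, made symmetric monoidal by the product of $\C$. A \emph{commutative Frobenius algebra} is an $E_\infty$-algebra $A$ with a map $\lambda:A\to1$ such that the composite $A\otimes A\to A\to1$ exhibits $A$ as its own dual.

We need a commutative version of Stern's theorem. For sets it is \cite[Theorem 5.6]{CMS}, on equivalence classes. Our proof follows Stern's strategy of localizing a category of twisted arrows \cite{Stern}.

\begin{prop}\label{prop:comm}
The space of $E_\infty$-algebras in $\Span(\C)$ is equivalent to the space of $2$-Segal $\Gamma$-objects in $\C$. The algebra associated to $Y$ has underlying object $Y_1$ and multiplication
\[ Y_1\times Y_1\xleftarrow{(d_2,d_0)}Y_2\xrightarrow{d_1}Y_1. \]
\end{prop}

\subsection{Algebras as diagrams}

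Recall that a pointed map $I_+\to J_+$ is \emph{inert} if each $j\in J$ has exactly one preimage. We use two standard facts.

First, the twisted arrow category $\Tw(\mathcal{A})$ has the arrows of $\mathcal{A}$ as objects, and a morphism $(u,v):f\to f'$ is a factorization $f=vf'u$. Call it \emph{forward} if $v$ is invertible and \emph{backward} if $u$ is invertible. Let $\mathcal{X}$ be an adequate triple, that is, an $\infty$-category with classes of forward and backward maps that admit, and are stable under, pullback along each other. By \cite[Theorem A]{HHLN}, functors $\mathcal{A}\to\Span(\mathcal{X})$ correspond naturally to functors $\Tw(\mathcal{A})\to\mathcal{X}$ preserving both classes and these pullbacks.

Second, let $\C_\times\to\Phi_*^\op$ be the opposite of the cocartesian operad $(\C^\op)^{\sqcup}$. Its objects are finite families of objects of $\C$. A morphism $(e_j)_{j\in J}\to(c_i)_{i\in I}$ over $\alpha:I_+\to J_+$ consists of maps $e_{\alpha(i)}\to c_i$ for those $i$ with $\alpha(i)\in J$. Let the forward maps be those over isomorphisms, and let all maps be backward. Then $\Span(\C_\times)\to\Phi_*$ is the cocartesian fibration that defines the symmetric monoidal structure on $\Span(\C)$ \cite[Section 2.3]{HM}.

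An $E_\infty$-algebra is a section of this fibration that takes inert maps to cocartesian arrows. By the first fact, a section is a lift to $\C_\times$ of the target projection $\Tw(\Phi_*)\to\Phi_*^\op$, preserving the specified pullbacks. By the definition of the cocartesian operad \cite[Construction 2.4.3.1]{HA}, a lift is a functor $G:\Omega\to\C$. Here $\Omega$ has objects $(f:I_+\to J_+,\ j\in J)$, and a morphism $(u,v):(f,j)\to(f',j')$ is a factorization $f=vf'u$ with $v(j')=j$.

Consequently, the space of $E_\infty$-algebras is the space of functors $G:\Omega\to\C$ with the following two properties.
\begin{enumerate}
\item[(S)] For all $I_+\xrightarrow{u}J_+\xrightarrow{v}K_+$ and $k\in K$, the square
\[
\begin{tikzcd}
G(vu,k)\arrow[r]\arrow[d] & G(v,k)\arrow[d]\\
\prod_{v(j)=k}G(u,j)\arrow[r] & \prod_{v(j)=k}G(\id_{J_+},j)
\end{tikzcd}
\]
is a pullback.
\item[(I)] If $f:I_+\to J_+$ is inert and $f(i)=j\in J$, then both maps in
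\[ G(\id_{I_+},i)\longleftarrow G(f,j)\longrightarrow G(\id_{J_+},j) \]
are equivalences.
\end{enumerate}
Condition (S) says that the square in $\Tw(\Phi_*)$ with vertices $vu,v,u,\id$ goes to a pullback in $\C_\times$. The other specified squares, with vertices $vfu,vf,fu,f$, then go to pullbacks by the pasting law. Condition (I) is the condition on inert maps.

\subsection{Proofs}

Define $q:\Omega\to\Phi_*$ by $q(f,j)=f^{-1}(j)_+$. The image of $(u,v):(f,j)\to(f',j')$ sends $i$ to $u(i)$ if $f'u(i)=j'$, and to the basepoint otherwise.

\begin{lemma}\label{lemma:omega}
The functor $q^*:\Fun(\Phi_*,\C)\to\Fun(\Omega,\C)$ is fully faithful. Its essential image contains every $G$ that inverts the morphisms $(u,\id)$ and $(\id,v)$ with $u$ and $v$ inert.
\end{lemma}

\begin{proof}
Let $\mathcal{R}$ be the category of pairs of finite sets $(I,S)$ with $S\subseteq I$. Its morphisms are the pointed maps $u:I_+\to I'_+$ with $u^{-1}(S')\subseteq S$. Factor $q$ as
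\[ \Omega\xrightarrow{q_1}\mathcal{R}\xrightarrow{q_2}\Phi_*,\qquad q_1(f,j)=(I,f^{-1}(j)),\quad q_2(I,S)=S_+. \]
The functor $q_2$ has the fully faithful right adjoint $S_+\mapsto(S,S)$. So it is the localization at the units $(I,S)\to(S,S)$, which are given by the inert retractions $r:I_+\to S_+$.

Both $\Omega$ and $\mathcal{R}$ are cartesian fibrations over $\Phi_*$ via $I_+$. Their cartesian arrows are $(fu,j)\to(f,j)$ and $(I,u^{-1}S')\to(I',S')$, and $q_1$ preserves these. Fix $I$. For $S\subseteq I$, let
\[ w_S:I_+\to\big((I\smallsetminus S)\sqcup\{\sigma\}\big)_+ \]
send $S$ to $\sigma$ and fix everything else. In the fibre over $I_+$, a morphism $(f,j)\to(w_S,\sigma)$ exists exactly when $S\subseteq f^{-1}(j)$, and it is then unique. Hence $S\mapsto(w_S,\sigma)$ is a fully faithful right adjoint to $q_1$ on this fibre.

A map of cartesian fibrations that preserves cartesian arrows and is a localization on each fibre is the localization at the arrows inverted in the fibres \cite[Proposition 2.1.4]{Hinich}. So $q_1$ is the localization at the units
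\[ (\id,v_0):(f,j)\to(w_S,\sigma),\qquad S=f^{-1}(j). \]
In particular $q^*$ is fully faithful.

Now let $G$ be as in the statement, and let $\rho:J_+\to\{j\}_+$ be the inert retraction. The composite of $(\id,\rho):(\rho f,j)\to(f,j)$ with the unit above is $(\id,\rho v_0)$. The map $\rho v_0$ is inert, because $\sigma$ is the only preimage of $j$ under $v_0$. So $G$ inverts the unit and descends to $\mathcal{R}$. Finally, let $a:S_+\to[1]$ send $S$ to $1$. The unit $(I,S)\to(S,S)$ is the image under $q_1$ of $(r,\id):(ar,1)\to(a,1)$, which $G$ inverts. So $G$ descends to $\Phi_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comm}]
Suppose that $G$ satisfies (S) and (I). If $v$ is inert, the right-hand map in (S) is an equivalence by (I), and hence so is the left-hand map. If $u$ is inert, the same reasoning applies to the bottom and top maps. By Lemma \ref{lemma:omega}, $G\simeq Yq$ for a $\Gamma$-object $Y$, unique up to contractible choice.

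Conversely, every functor $Yq$ satisfies (I). Its square (S) depends only on the map of finite sets $(vu)^{-1}(k)\to v^{-1}(k)$ induced by $u$, and every map of finite sets occurs in this way. Choose linear orders making this map monotone. The square is then \eqref{eqn:segal}, with the $n_i$ the sizes of the fibres. So (S) holds exactly when $Y$ is $2$-Segal. The multiplication is read off from the map $[2]\to[1]$ sending $1$ and $2$ to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:frob}]
A morphism $\lambda:Y_1\to1$ in $\Span(\C)$ is a span $Y_1\xleftarrow{\varepsilon}E\to\ast$. By Proposition \ref{prop:comm}, the space of $E_\infty$-algebras equipped with a map to $1$ is therefore the space of pairs $(Y,\varepsilon)$, with $Y$ a $2$-Segal $\Gamma$-object. The associated pairing is
\[ Y_1\times Y_1\xleftarrow{(d_2,d_0)}V_1\longrightarrow\ast. \]
Every object of $\Span(\C)$ is self-dual through its diagonal, and a span is invertible exactly when both legs are equivalences; see \cite{Haugseng}. Under this self-duality the pairing corresponds to the span $Y_1\xleftarrow{d_2}V_1\xrightarrow{d_0}Y_1$. So it exhibits a duality exactly when these two maps are equivalences. By Lemma \ref{lemma:one}, this says that $\varepsilon$ is nondegenerate. Now apply Proposition \ref{prop:counit} with $\B=\Phi$.
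\end{proof}

\begin{remark}
Take $\B=\Per$, and use Stern's theorem in place of Proposition \ref{prop:comm}. The same proof identifies associative Frobenius algebras in $\Span(\C)$ with $2$-Segal paracyclic objects, extending \cite[Theorem 4.2]{CMS} beyond sets.
\end{remark}

\section{Coherent field theories}

\subsection{Graphs}

Let $\Gr$ be the symmetric monoidal $\infty$-category whose objects are finite sets and whose morphisms are cospans of spaces $I\to G\leftarrow J$, with $G$ homotopy equivalent to a finite graph. Barkan and Steinebrunner proved that, for any symmetric monoidal $\infty$-category $\mathcal{V}$, the space of symmetric monoidal functors $\Gr\to\mathcal{V}$ is the space of commutative Frobenius algebras in $\mathcal{V}$; see \cite[Theorem 2.3]{BZ} and \cite{Bianchi}. Combining this with Corollary \ref{cor:frob} gives the following.

\begin{cor}\label{cor:graphs}
If $\C$ has finite limits, then the space of symmetric monoidal functors $\Gr\to\Span(\C)$ is equivalent to the space of $2$-Segal cosymmetric objects in $\C$.
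\end{cor}

By its universal property, $\Gr$ has the ordinary oriented cobordism category $\Cob_2$ as its homotopy category. So a $2$-Segal cosymmetric object gives a TQFT valued in the homotopy category of $\Span(\C)$. We next ask when that TQFT lifts coherently to surfaces.

\subsection{Surfaces}

Let $\C$ now be an ordinary category with finite limits, so that $\Span(\C)$ is the bicategory of spans and their isomorphisms. Let $\Bord_2$ be the symmetric monoidal bicategory of closed oriented $1$-manifolds, oriented cobordisms, and isotopy classes of diffeomorphisms relative to the boundary. Each $U\in\C$ defines a symmetric monoidal pseudofunctor $Z_U:\Bord_2\to\Span(\C)$, which sends $W:M\to N$ to
\[ U^{\pi_0M}\longleftarrow U^{\pi_0W}\longrightarrow U^{\pi_0N}. \]

\begin{thm}\label{thm:surfaces}
The assignment $U\mapsto Z_U$ is an equivalence from $\C^\simeq$ to the space of symmetric monoidal pseudofunctors $\Bord_2\to\Span(\C)$.
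\end{thm}

\begin{proof}
Let $Z$ be such a pseudofunctor, and write $Z(W)$ for the apex of the span assigned to $W$. For a compact oriented surface $\Sigma$, put $F(\Sigma)=Z(\Sigma:\varnothing\to\partial\Sigma)$.

\emph{Step 1: restriction maps.}
Suppose that $\Sigma$ is embedded in the interior of $W:M\to N$, preserving orientation. Then $W$ is the composite of $\id_M\sqcup\Sigma$ with the complement of $\Sigma$. Projecting from the resulting pullback gives a map $Z(W)\to F(\Sigma)$. By the pseudofunctor axioms, these maps are transitive and compatible with composition, disjoint union, and diffeomorphisms. By isotopy extension, they depend only on the isotopy class of the embedding.

If $\Sigma$ is $W$ with a collar removed, the complement is the disjoint union of $\id_N$ and the duality pairing $M\sqcup\overline{M}\to\varnothing$. The span of a duality pairing maps isomorphically to each factor of its source, so $Z(W)\cong F(\Sigma)$.

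Thus $F$ is a contravariant functor on compact oriented surfaces and isotopy classes of embeddings, and it takes disjoint unions to products. If $\Sigma$ is obtained by gluing $\Sigma_1$ to $\Sigma_2$ along closed curves with tubular neighbourhood $\nu$, then composition of spans gives
\begin{equation}\label{eqn:glue}
F(\Sigma)\cong F(\Sigma_1)\times_{F(\nu)}F(\Sigma_2).
\end{equation}

Put $U=F(D)$, where $D$ is a disc. Restricting to one disc in each component gives maps
\[ r:Z(W)\to U^{\pi_0W}, \]
and identity cobordisms give such maps on objects. Any two orientation-preserving embeddings of $D$ in a connected surface are isotopic. So $r$ is independent of choices, and it commutes with the legs of the spans, composition, disjoint union, and diffeomorphisms. It is natural in $Z$, and it is the identity for $Z_U$. It therefore suffices to prove that $r$ is always an isomorphism, for then $Z\mapsto F(D)$ is inverse to $U\mapsto Z_U$. By applying the functors $\Hom(c,-)$, we may assume that $\C=\Set$.

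\emph{Step 2: labels of curves.}
Let $A=F(S^1\times[0,1])$. An element $z\in F(\Sigma)$ assigns to each oriented simple closed curve a \emph{label} in $A$, by restriction to a tubular neighbourhood. Reversing the curve changes its label by a fixed involution $\iota$ of $A$.

Dehn twists act trivially on $F(\Sigma)$. Indeed, let the twist be supported in an annulus $\Sigma_1$ with complement $\Sigma_2$. By \eqref{eqn:glue}, $F(\Sigma)$ injects into $F(\Sigma_1)\times F(\Sigma_2)$. The twist is the identity on $\Sigma_2$. On $\Sigma_1$ it is isotopic to the identity, since our isotopies may move the boundary.

The mapping class group of a closed connected surface is generated by Dehn twists, and it acts transitively on isotopy classes of oriented nonseparating curves \cite[Chapters 1 and 4]{FM}. Hence, on such a surface, each $z$ gives the same label to all oriented nonseparating curves.

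Gluing two annuli into a torus shows, by \eqref{eqn:glue}, that every $a\in A$ is the label of a meridian for some element. The meridian and its reverse are both nonseparating, so $\iota=\id$.

Now let $P$ be a pair of pants and let $z\in F(P)$. Glue two copies of $P$ along corresponding boundary circles, by orientation-reversing maps. Since $\iota=\id$, the two copies of $z$ glue to an element on the resulting closed surface of genus two. All three circles are nonseparating there. So the three boundary labels of $z$ are equal.

\emph{Step 3: conclusion.}
Let $b:F(D)\to A$ be the boundary label. The composite $rb$ is induced by an embedding of $D$ in itself, so it is the identity. For $a\in A$, the element $br(a)$ is the label of the boundary of a small disc in the annulus. The complement of this disc is a pair of pants, so $br(a)=a$ by Step 2. Thus $r$ is bijective for the annulus, and so is $b$.

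The annulus is $P\cup D$. By \eqref{eqn:glue}, the restriction $A\to F(P)$ is a base change of $b$, so it is bijective. Hence $r$ is bijective for $P$. Every compact surface is obtained by gluing a disjoint union of annuli to a disjoint union of discs, annuli, and pairs of pants. Both $F$ and $\Sigma\mapsto U^{\pi_0\Sigma}$ satisfy \eqref{eqn:glue}, so $r$ is bijective in general.
\end{proof}

\begin{cor}\label{cor:nolift}
Let $X$ be a $2$-Segal cosymmetric set. Its TQFT in the homotopy category of spans lifts to a symmetric monoidal pseudofunctor $\Bord_2\to\Span(\Set)$ if and only if $X$ is constant. If it lifts to a symmetric monoidal pseudofunctor on the ordinary category $\Cob_2$, then moreover $X_0$ has at most one element.
\end{cor}

\begin{proof}
The constant cosymmetric set with value $U$ has the same Frobenius object as $Z_U$. Conversely, if a lift exists, comparing unit spans with those of $Z_U$ shows that $s_0:X_0\to X_1$ is bijective. By unitality all degeneracies are bijective, so the underlying simplicial set is constant. Every map in $\Phi$ is pointed for some choice of basepoints and is therefore inverted by $X$. Since $\Phi$ has a terminal object, $X$ is constant.

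If $Z_U$ factors through $\Cob_2$, the diffeomorphism exchanging the components of $S^2\sqcup S^2$ acts trivially on $U\times U$. So $U$ has at most one element.
\end{proof}

Thus, for nonconstant $X$, the construction sketched in \cite[Section 6.1]{MM} cannot be completed to a symmetric monoidal pseudofunctor on surfaces, and Corollary \ref{cor:graphs} is the coherent statement that replaces it. The TQFTs in the homotopy category and the Hall algebras of \cite{MM} are unaffected.

Theorem \ref{thm:surfaces} uses that $\C$ is an ordinary category, through the injectivity in Step 2. Principal bundles for a nontrivial finite group give a surface theory in spans of groupoids that is not of the form $Z_U$. We do not classify the theories with such targets.

\end{document}
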